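# Short proofs of Wilson's theorems on $C_2$-equivariant power operations and the cellular construction of $BP\mathbf R$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilson constructed power operations for $H\underline{\mathbb F}_2$, computed their action on the equivariant dual Steenrod algebra, and used them to analyse a cellular model of $BP\mathbf R$. We give short, complete proofs of all three results. The operations come directly from a Thom isomorphism. The cellular theorem follows from two Poincaré series counts, without power operations, the equivariant Steenrod algebra or spectral sequences.

## 1. Results

Let $\sigma$ be the sign representation of $C_2$, let $\rho=1+\sigma$, and let $H=H\underline{\mathbb F}_2$. Write $\pi_V$ for equivariant homotopy groups, $Y^e$ for the underlying spectrum, and $\Phi Y$ for geometric fixed points. Let $a\in\pi_{-\sigma}H$ and $u\in\pi_{1-\sigma}H$ be the usual classes.

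Put $R=H\wedge H$, regarded as an $H$-algebra through the left factor. Let $\tau_i,\xi_i\in R_\star$ be the Hu–Kriz generators, with $\xi_0=1$. Set $\tau(z)=\sum\tau_iz^{2^i}$ and $\xi(z)=\sum\xi_iz^{2^i}$. Bars denote conjugates.

Let $D$ be the genuine extended square, and $D_H$ its analogue for $H$-modules. A *symmetric multiplication* is a map $DY\to Y$, or $D_HM\to M$ for modules.

**Theorem A.** *Let $M$ be an $H$-module with a symmetric multiplication. There are natural operations $Q^{i\rho-\varepsilon}$ of degree $i\rho-\varepsilon$ on $M_\star$, for $i\in\mathbb Z$ and $\varepsilon\in\{0,1\}$, with the following properties. Write*
$$Q(x)=\sum_i (Q^{i\rho}x)\,t^i+(Q^{i\rho-1}x)\,st^{i-1},\qquad s^2=as+ut .$$

- (a) *If $|x|=p+q\sigma$, then $Q^{i\rho-\varepsilon}x=0$ whenever $i<p+\varepsilon$ and $i\le q$.*
- (b) *If $|x|=n\rho-\varepsilon$, then $x^2=Q^{n\rho-\varepsilon}x$. If $|x|=n\rho-\sigma$, then $x^2=aQ^{n\rho}x+uQ^{n\rho-1}x$.*
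- (c) *The operations commute with addition, restriction and transfer.*
- (d) *$Q(x\otimes y)=Q(x)\otimes Q(y)$ in $M\wedge_HM'$.*
- (e) *If $M$, with its multiplication, is the reduction of an $H\underline{\mathbb Z}$-module, then $\beta Q^{i\rho}=Q^{i\rho-1}$.*
- (f) *On the cohomology of a $C_2$-space, $Q^0=1$ and $Q^{i\rho-\varepsilon}=0$ for $i>0$. In particular $Q^0=1$ on $H_\star$, and $Q^{-1}u=a$.*
- (g) *If a $C_2$-spectrum $Y$ has a symmetric multiplication and $\psi$ is the right coaction on $H_\star Y$, then*
$$\sum_i\psi(Q^{i\rho}x)z^i=\sum_i Q^{i\rho}(\psi x)\,\bar\xi(z)^i+Q^{i\rho-1}(\psi x)\,\bar\tau(z)\bar\xi(z)^{i-1}.$$

**Theorem B.** *As an $H_\star$-algebra with operations, $R_\star$ is generated by $\tau_0$. Moreover, for $k\ge0$ (and $k\ge1$ in the last row),*
$$\begin{aligned}
Q^{2^k\rho}\tau_k&=\tau_{k+1}+\tau_0\xi_{k+1},& Q^{2^k\rho}\bar\tau_k&=\bar\tau_{k+1},\\
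\beta Q^{2^k\rho}\tau_k&=\xi_{k+1},& \beta Q^{2^k\rho}\bar\tau_k&=\bar\xi_{k+1},\\
Q^{2^k\rho}\xi_k&=\xi_{k+1}+\xi_1\xi_k^2,& Q^{2^k\rho}\bar\xi_k&=\bar\xi_{k+1}.
\end{aligned}$$

**Theorem C.** *Let $X=\mathrm{Even}(S^0)$ be obtained from $S^0_{(2)}$ by non-trivially attaching even slice cells to kill the Mackey functors $\underline\pi_{*\rho-1}$. The following hold, and can be proved without invoking $BP\mathbf R$ or $MU\mathbf R$.*

1. *$X^e\simeq BP$.*
2. *$\Phi X\simeq H\mathbb F_2$.*
3. *$\underline\pi_{*\rho}X$ is constant, with value $\mathbb Z_{(2)}[v_1,v_2,\dots]$, where $|v_i|=(2^i-1)\rho$.*
4. *$\underline\pi_{*\rho-1}X=0$.*

*Given the known properties of $BP\mathbf R$, it follows that $X\simeq BP\mathbf R$.*

These are the main results of Wilson's paper [W16], with the corrections he made in [W19]. The vanishing range and product formula printed in [W16] are false: both predict $Q^{-\rho}(u^2)=0$, whereas $Q(u)=u+as/t$ gives $Q^{-\rho}(u^2)=a^2u$. The hypothesis in (e) makes $\beta$ defined. The second formula in (b) is an addition to the list in [W16].

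### Previous proofs

In [W16], Theorems A and B are proved by filtering extended powers, forming an inverse limit "spectrum of operations", identifying it with a Tate construction by Atiyah duality, and computing its coaction. Bachmann, Elmanto and Heller [BEH] use a spectrum of operations in the motivic setting. The shortest treatment I know is [W19]. It uses a Tate-valued Frobenius and is a sketch, with the required parametrized higher algebra deferred.

The only proof of Theorem C that I know is in [W16]. It runs a simultaneous induction involving partially defined power operations, the slice tower, the equivariant Adams spectral sequence and $RO(C_2)$-graded Ext estimates. A variant due to Goerss, mentioned there, removes the operations but keeps the Ext estimates. The nonequivariant model is Priddy's [P].

### What is new

- **Theorem A.** We use Steenrod's construction, as in [V, BWZZ], normalized by an Euler class in the manner of Quillen [Q]. The normalized operation does not depend on the Thom class. This two-line observation (Lemma 1) replaces both the coaction computation of [W16] and the universal properties of [W19].
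- **Theorem B.** Generation by $\tau_0$ is read off from the Hu–Kriz relation for $\tau_k^2$, using only A(b). The six exact formulas use the power series method of Bisson–Joyal [BJ] and [W19], which is not new.
- **Theorem C.** We give a different proof, independent of A and B. The only equivariant computation it uses is the coefficient ring $H_\star$.

## 2. Standard facts

All degrees are homological. The *weight* of $p+q\sigma$ is $p-q$, so $a$ has weight $1$ and $u$ has weight $2$.

**Coefficients** [HK]. We have $H_\star=\mathbb F_2[a,u]\oplus J$, where $J$ is a square-zero ideal of $a$-power torsion elements of weight at most $-4$. Also $\Phi H\simeq\bigvee_{j\ge0}\Sigma^jH\mathbb F_2$. In particular $\pi_{*\rho}H=\mathbb F_2$, detected by restriction, and $H$ has the *gap property*:
$$\pi_{n\rho-j}=0\qquad(n\in\mathbb Z,\ j=1,2,3).$$

**Isotropy separation.** For $V=p+q\sigma$ there is an exact sequence
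$$\pi_V(EC_{2+}\wedge Y)\to\pi_VY\to\pi_p\Phi Y\to\pi_{V-1}(EC_{2+}\wedge Y).$$
The middle map kills $a$-power torsion. The first group vanishes if $Y^e$ is $(p+q)$-connected. Hence $Y$ is $0$-connected if $Y^e$ and $\Phi Y$ are.

The rest of this section is needed only for Theorems A and B.

**The classifying space.** Let $B=\mathbb P(\infty\rho)$, with tautological line bundle $L$ and base point $*=\mathbb P(1)$. Since $S^V\wedge S^V=S^{V+V\otimes\mathrm{sgn}}$, we have $DS^V=\Sigma^VB^{VL}$, where $VL=V\otimes L$.

The bundle $\rho L$ is a Real line bundle, so it has a Thom class. Let $t$ be its Euler class, of degree $-\rho$. The $H$-module $H\wedge B_+$ is free, because $B$ is a circle bundle over $\mathbb CP^\infty$ with zero mod $2$ Euler class. By [HK, Lemma 6.27],
$$H^\star(B)=H_\star[s][[t]]/(s^2+as+ut),\qquad |s|=-\sigma,\quad \beta s=t .$$
We normalize $s$ by $s|_*=0$. Its underlying class generates $H^1(\mathbb RP^\infty;\mathbb F_2)$. Applying $\beta$ to the relation gives $\beta u=a$. For every $H$-module $M$ we have $M^\star(B)=M_\star[[t]]\{1,s\}$.

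**The dual Steenrod algebra** [HK, Theorem 6.41]. Write $s,t\in R^\star(B)$ for the images of these classes under the left unit, and $s',t'$ for their images under the right unit. The generators and their conjugates are defined by
$$s+s'=\tau(t)=\bar\tau(t'),\qquad t'=\xi(t),\qquad t=\bar\xi(t'). \tag{1}$$
Thus $|\tau_k|=2^k\rho-\sigma$ and $|\xi_k|=(2^k-1)\rho$. The monomials that are square-free in the $\tau_k$ form an $H_\star$-basis of $R_\star$, and
$$\tau_k^2=a(\tau_{k+1}+\tau_0\xi_{k+1})+u\xi_{k+1}. \tag{2}$$

## 3. Proof of Theorem A

Let $K$ be a pointed $C_2$-space and let $x\colon K\wedge S^{n\rho}\to M$. The diagonal of $K$ gives
$$K\wedge DS^{n\rho}\longrightarrow D(K\wedge S^{n\rho})\xrightarrow{\,Dx\,}DM\longrightarrow M. \tag{3}$$
By the Thom isomorphism for $n\rho L$, this is a class $P(x)\in\widetilde M^\star(K)[[t]]\{1,s\}$ of degree $2n\rho$. Define
$$Q(x)=t^nP(x)\in\widetilde M^\star(K\wedge B_+)[t^{-1}],$$
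and define the operations to be its coefficients. Thus, as in [W16], they evaluate (3) on the homology basis dual to the classes $t^i$ and $st^i$.

Suppose we regard $x$ instead as a map $(K\wedge S^\rho)\wedge S^{(n-1)\rho}\to M$. Then (3) is precomposed with the map induced by $(n-1)\rho L\subset n\rho L$. This multiplies $P(x)$ by $t$ and leaves $Q(x)$ unchanged.

A class of any degree $V$ is a map $(K\wedge S^{V-n\rho})\wedge S^{n\rho}\to M$ for $n\ll0$. So $Q$ is defined in all degrees, is natural in $K$ and $M$, and commutes with all suspensions. The construction uses only the $H$-module structure and the map $DM\to M$.

**Lemma 1.** *Suppose $M$ has a map $DM\to M$ and is a module over a commutative ring spectrum $\Lambda$. Then any two ring maps $H\to\Lambda$ give the same total operation $Q$.*

*Proof.* The two Thom classes of $\rho L$ differ by a unit $v\in\Lambda^0(B)$. Passing from one to the other multiplies $t$ by $v$ and $P(x)$ by $v^{-n}$. ∎

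**(a)** Take $n=\min(p,q)$ and $K=S^{|x|-n\rho}$. Then $Q(x)\in t^nM_\star[[t]]\{1,s\}$. This covers every case except $\varepsilon=0$ and $i=q<p$. In that case $Q^{q\rho}x=P(x)|_*$ factors through the diagonal of $K=S^{p-q}$, which is null.

**(b)** If $|x|=n\rho$, take $K=S^0$. Then $Q^{n\rho}x=P(x)|_*=x^2$.

In the other two cases $|x|=(n-1)\rho+\lambda$, with $\lambda=\sigma$ or $\lambda=1$. Take $K=S^\lambda$, so that
$$P(x)=Q^{(n-1)\rho}x+(Q^{n\rho-1}x)\,s+(Q^{n\rho}x)\,t+\cdots .$$
By (3), $P(x)$ is pulled back along the zero section from a reduced class on $B^{\lambda L}$. That class restricts to $x^2$ on the fibre $S^\lambda$ over $*$.

The Thom space of $\lambda L=\mathrm{Hom}(L,\lambda)$ over $\mathbb P(U)$ is $\mathbb P(U\oplus\lambda)$. So the zero section $B\to B^{\lambda L}$ is an equivalence, and the fibre is the line $\mathbb P(1\oplus\lambda)$. Let $\iota$ generate the reduced cohomology of this line. Then $x^2$ is the coefficient of $\iota$ in the restriction of $P(x)$. The restriction of $s$ is nonzero on underlying spaces, which determines the following.

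- If $\lambda=\sigma$, then $s$ restricts to $\iota$ plus a constant, and $t$ restricts to $0$ for degree reasons.
- If $\lambda=1$, then $s\mapsto u\iota$, $t=\beta s\mapsto a\iota$, and $\iota^2=0$.

Both formulas follow.

**(c)** After suspension, addition, restriction and transfer are induced by maps of spaces. These are the pinch map, the projection $C_{2+}\to S^0$, and the collapse $S^\rho\to C_{2+}\wedge S^\rho$. Apply naturality in $K$.

**(d)** The map $DS^{(n+n')\rho}\to DS^{n\rho}\wedge DS^{n'\rho}$ is the Thom diagonal, and Thom classes multiply. So $P(x\otimes y)=P(x)\otimes P(y)$. In particular, $Q$ is a ring homomorphism for commutative $H$-algebras.

**(e)** Let $M=H\wedge_{H\underline{\mathbb Z}}M'$ and $\Lambda=H\wedge_{H\underline{\mathbb Z}}H$. Then $\Lambda_\star=H_\star\{1,\delta\}$ with $|\delta|=1$. The two units give maps $M\to\Lambda\wedge_{H\underline{\mathbb Z}}M'$, namely $\eta_Lx=x$ and $\eta_Rx=x+\delta\beta x$.

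We have $Q^{i\rho-\varepsilon}\delta=0$ for all $i$. For $i\le0$ this is (a), and for $i>0$ the target group is zero. So (c) and (d) give $Q(\eta_Rx)=Q(x)$. On the other hand, naturality and Lemma 1 give
$$Q(\eta_Rx)=\eta_RQ(x)=Q(x)+\delta\,\beta Q(x).$$
Hence $\beta Q(x)=0$. Since $\beta s=t$ and $\beta t=0$, the coefficient of $t^i$ in this equation is (e).

**(f)** It suffices to treat the fundamental class of $K=\Omega^\infty\Sigma^{m\rho}H$ for large $m$. The unit $S^{m\rho}\to K$ hits the bottom homotopy group on underlying spaces. It also does so on fixed points, where that group is generated by $a^m$. So its cofibre $C$ is $2m$-connected, with $m$-connected fixed points.

For $i\ge\varepsilon$, the spectrum $\Sigma^{-(m-i)\rho-\varepsilon}C$ is therefore $0$-connected, and has no nonzero map to $H$. Thus the value of $Q^{i\rho-\varepsilon}$ on the fundamental class is detected on $S^{m\rho}$. There it is given by $Q(1)=1$. Finally, (e) gives $Q^{-1}=\beta Q^0=\beta$, so $Q^{-1}u=a$.

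**(g)** The coaction is induced by $1\wedge\eta_R\colon Y\wedge H\to Y\wedge R$. Naturality and Lemma 1 give
$$\sum_i\psi(Q^{i\rho}x)\,t'^{\,i}+\psi(Q^{i\rho-1}x)\,s't'^{\,i-1}
=\sum_iQ^{i\rho}(\psi x)\,t^i+Q^{i\rho-1}(\psi x)\,st^{i-1}.$$
Substitute $t=\bar\xi(t')$ and $s=s'+\bar\tau(t')$, and take the part not involving $s'$. ∎

## 4. Proof of Theorem B

**Generation.** The quotient $R_\star/JR_\star$ is free over $\mathbb F_2[a,u]$ and vanishes in negative weights. Suppose $x$ has the degree of $\tau_k$ and $x\equiv\tau_k$ modulo $J$. Comparing A(b) with (2) gives
$$a\,(Q^{2^k\rho}x+\tau_{k+1}+\tau_0\xi_{k+1})\equiv u\,(Q^{2^k\rho-1}x+\xi_{k+1}).$$
The right bracket is therefore divisible by $a$ modulo $J$. It has weight $0$, so it vanishes modulo $J$. Hence so does the left bracket.

By induction, the subalgebra $\Gamma$ generated by $\tau_0$ under the operations contains every $\tau_k$ and $\xi_k$ modulo $J$. Thus $R_\star=\Gamma+JR_\star=\Gamma+J^2R_\star=\Gamma$.

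**The formulas.** Let $c,d,c',d'$ be the classes $s,t,s',t'$ on a second copy of $B$. Parts (a), (b), (e) and (f) of Theorem A give
$$Q(c)=c+ds/t,\qquad Q(d)=d+d^2/t .$$
By naturality and Lemma 1, the same identities hold with all four letters primed.

Apply the ring homomorphism $Q$ to the relations (1) among $c,d,c',d'$. This can be done termwise, since $d$ divides $Q(d)$. For example, $c+c'=\tau(d)$ gives
$$\tau(d)+ds/t+\xi(d)s'/t'=\sum_iQ(\tau_i)\,(d^{2^i}+d^{2^{i+1}}t^{-2^i}).$$
Comparing coefficients of $d^{2^{k+1}}$, or of $d'^{\,2^{k+1}}$ for the conjugates, we obtain
$$\begin{aligned}
Q(\tau_{k+1})+t^{-2^k}Q(\tau_k)&=\tau_{k+1}+\xi_{k+1}\,s'/t',\\
Q(\xi_{k+1})+t^{-2^k}Q(\xi_k)&=\xi_{k+1}+\xi_k^2/t',\\
Q(\bar\tau_{k+1})+t'^{\,-2^k}Q(\bar\tau_k)&=\bar\tau_{k+1}+\bar\xi_{k+1}\,s/t,\\
Q(\bar\xi_{k+1})+t'^{\,-2^k}Q(\bar\xi_k)&=\bar\xi_{k+1}+\bar\xi_k^2/t.
\end{aligned}$$

Now take the coefficients of $1$ and of $s/t$. By A(a), the first term in each line is divisible by $t$ and contributes nothing. On the right, use
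$$1/t'=t^{-1}+\xi_1+\cdots,\qquad s'=s+\tau_0t+\cdots .$$
In the last two lines we may replace $t'^{\,-2^k}=t^{-2^k}(1+O(t^{2^k}))$ by $t^{-2^k}$. Indeed, by A(a), $Q(\bar\tau_k)$ begins with $st^{2^k-1}$ and $t^{2^k}$, while $Q(\bar\xi_k)$ begins with $t^{2^k-1}$, and there $k\ge1$. Together with A(e), this gives the six formulas. ∎

## 5. Proof of Theorem C

Everything is now $2$-local. Write $h^*$ and $h_*$ for ordinary mod $2$ cohomology and homology. For a $C_2$-spectrum these refer to the underlying spectrum.

We use the following classical facts about the Steenrod algebra $\mathcal A$ [Mi, SE].

- The Hopf algebra $\mathcal P=\mathcal A/(Sq^1)$ is $\mathcal A$ with degrees doubled. It acts on any cohomology concentrated in even degrees.
- The Poincaré series $\alpha(z)=\prod_{i\ge1}(1-z^{2^i-1})^{-1}$ of $\mathcal A$ satisfies $\alpha(z)=\alpha(z^2)\prod_{k\ge0}(1+z^{2^{k+1}-1})$.
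- Each nonzero element of $\mathcal A$ acts nontrivially on the bottom class of $(\mathbb RP^\infty)^{\wedge m}$ for large $m$. By doubling, the same holds for $\mathcal P$ and $(\mathbb CP^\infty)^{\wedge m}$.
- The Milnor primitive $Q_k$, of degree $2^{k+1}-1$, is a derivation. It sends the generator $w\in h^1\mathbb RP^\infty$ to $w^{2^{k+1}}$.

We also use the nonequivariant spectrum $BP$, with $h^*BP=\mathcal P$ and $\pi_*BP=\mathbb Z_{(2)}[v_1,v_2,\dots]$ [BP, R].

The plan is to kill certain classes $v_k$ in a smash power of $X$, and to recognize the quotient, in a range, as a wedge of spectra $\Sigma^{n\rho}H$. This strategy comes from the reduction theorems of [HK, HHR, Ho]. Here the recognition is done by counting.

### Step 0. The construction

A *$\rho$-complex* is the colimit of a sequence $Y_n$, zero for $n\ll0$, in which $Y_n/Y_{n-1}$ is a finite wedge of copies of $S^{n\rho}$. An example is $\mathbb CP^\infty$ with complex conjugation. Smash products of $\rho$-complexes are $\rho$-complexes.

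Recall that $\pi_jS^{k\rho}=0$ when $k\ge 0$ and $j<k$. With tom Dieck splitting, this shows that each homotopy group of a $\rho$-complex is finitely generated.

Since $\pi_{*\rho-1}H=0$, a $\rho$-complex $Y$ has $H\wedge Y\simeq\bigvee\Sigma^{n\rho}H$, with one summand for each cell. Since $\pi_{*\rho}H=\mathbb F_2$, we deduce:

> **(S)** Every class in $h^{2n}Y$ lifts to a map $Y\to\Sigma^{n\rho}H$. A map of $\rho$-complexes that is zero on $h^*$ becomes a null $H$-module map after smashing with $H$.

The ring $\pi_0S^0$ is local, with maximal ideal $\mathfrak m=(2,[C_2])$. Put $X_0=S^0$. Let $X_n$ be the cofibre of a map
$$f_n\colon\bigvee S^{n\rho-1}\to X_{n-1}$$
given by a minimal generating set of $\pi_{n\rho-1}X_{n-1}$. Put $X=\operatorname{colim}X_n$. Wilson also allows induced cells; Step 7 shows that his construction gives this same $X$.

By construction $\pi_{*\rho-1}X=0$. Hence $\pi_{*\rho-1}(X\wedge Y)=0$ for every $\rho$-complex $Y$. We also have:

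> **(E)** A map $Y\to X$ extends along any map $Y\to Y'$ whose cofibre is a $\rho$-complex.
>
> **(M)** For $n>0$, every map $S^{n\rho}\to X$ is zero on $h^{2n}$.

For (E), extend cell by cell. For (M), the map factors through $X_n$. Its projection to $X_n/X_{n-1}$ is a relation among minimal generators. So its components lie in $\mathfrak m$ and have even underlying degree.

### Step 1. Freeness

By (E), there is a product $\mu\colon X\wedge X\to X$ with a two-sided unit. We do not need it to be associative. Also by (E), the unit extends to maps
$$\omega_m\colon(\Sigma^{-\rho}\mathbb CP^\infty)^{\wedge m}\to X .$$

Fix $r\ge1$, and put $W=X^{\wedge r}$ and $N=2^r$. Then $W$ has a unital product and has $X$ as a retract. The maps $\omega_m$ show that $\theta\mapsto\theta\cdot1$ is an injection $\mathcal P\to h^*W$.

It follows that $h^*W$ is free over $\mathcal P$, by the argument of Milnor and Moore [MM]. Namely, let $y_i\in h^{2n_i}W$ lift a basis of the module of indecomposables $I$. The map $\mathcal P\otimes I\to h^*W$ is onto. Its composite with $h^*W\to h^*W\otimes h^*W\to h^*W\otimes I$ sends $\theta\otimes y_i$ to $(\theta\cdot1)\otimes y_i$, plus terms whose second factor has lower degree. So it is also injective.

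Put $\gamma(z)=\sum_i z^{n_i}$. Then $h^*W$ has Poincaré series $\gamma(z^2)\alpha(z^2)$. Hence the number of cells $S^{n\rho}$ in $W$ is the coefficient of $z^n$ in $\gamma(z)\alpha(z)$.

### Step 2. The classes $v_k$

Let $\varphi\colon Y\to Y'$ be a map of $\rho$-complexes that is zero on $h^*$. The cohomology of its cofibre has even part $h^*Y'$ and odd part $\Sigma h^*Y$. So $Q_k$ defines a map
$$\varphi^{[k]}\colon h^*Y'\to h^{*+2^{k+1}-2}Y .$$
This is natural under composition on either side, and $(1\wedge\varphi)^{[k]}=1\otimes\varphi^{[k]}$.

Let $g\colon\mathbb CP^\infty\to\mathbb CP^\infty$ square the homogeneous coordinates, and let $b$ generate $h^2\mathbb CP^\infty$. We claim that $g^{[k]}(b)=b^{2^k}$.

Nonequivariantly, $g$ is null on $\mathbb RP^\infty$. This gives a map from $\Sigma\mathbb RP^\infty$ to the cofibre of $g$, under which $\Sigma b$ pulls back to $\Sigma w^2$. In the cofibre $Sq^1b=\Sigma b$, because $g$ has degree $2$ on the bottom cell. So $b$ pulls back to $\Sigma w$, and $Q_kb\neq0$. This proves the claim.

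Put $v_0=2\in\pi_0X$. For $k\ge1$, lift the unit $S^{2^k\rho}\to X\wedge S^{2^k\rho}$ along the projection onto the top cell of $\mathbb CP^{2^k}$. The obstruction lies in $\pi_{2^k\rho-1}(X\wedge\mathbb CP^{2^k-1})=0$. Using this lift, define $v_k\in\pi_{(2^k-1)\rho}X$ as the composite
$$S^{2^k\rho}\longrightarrow X\wedge\mathbb CP^\infty\xrightarrow{1\wedge g}X\wedge\mathbb CP^\infty\xrightarrow{\mu(1\wedge\omega_1)}\Sigma^\rho X .$$
(This imitates a coefficient of the $2$-series, but needs no formal group law.)

For all $k\ge0$, the map $v_k$ is zero on $h^*$, and naturality gives $v_k^{[k]}(1)=1$. For $j>k$ we have $v_k^{[j]}=0$ for degree reasons. Therefore the self-map
$$\tilde v_k=\mu(1\wedge v_k)\colon\Sigma^{(2^k-1)\rho}X\to X$$
is zero on $h^*$ and satisfies
$$\tilde v_k^{[k]}=\mathrm{id},\qquad \tilde v_k^{[j]}=0\quad(j>k). \tag{4}$$
For $j<k$, the map $\tilde v_k^{[j]}$ lowers degree when viewed as an endomorphism of $h^*X$.

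Let $X/v_k$ be the cofibre of $\tilde v_k$, and put
$$Z=X/v_0\wedge\dots\wedge X/v_{r-1}.$$
By (S), there is an equivalence of $H$-modules under $H\wedge W$,
$$H\wedge Z\simeq H\wedge W\wedge\bigwedge_{k<r}\bigl(S^0\vee S^{(2^k-1)\rho+1}\bigr). \tag{5}$$
So the $y_i$ lift to equivariant classes on $W$ and extend over $Z$. They define a map
$$f\colon Z\to T=\bigvee_i\Sigma^{n_i\rho}H .$$
Here the wedge is also the product, since only finitely many $n_i$ lie below any bound.

### Step 3. The underlying count

Additively $h^*Z=h^*W\otimes E(e_0,\dots,e_{r-1})$, where $E$ denotes an exterior algebra and $|e_k|=2^{k+1}-1$. Since $Q_j$ is a derivation, (4) gives, for $j<r$,
$$Q_j(y\otimes e)=y\otimes e_je+(\text{terms } y'\otimes e_ke\text{ with }|y'|<|y|).$$
By induction on $|y|$, the kernel of $h^*Z\to h^*W$ lies in $\sum_jQ_jh^*Z$. So the extensions of the $y_i$ generate $h^*Z$ over $\mathcal A$. That is, $f^*$ is onto.

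The Poincaré series of $h^*T$ and $h^*Z$ are
$$\gamma(z^2)\alpha(z)\qquad\text{and}\qquad\gamma(z^2)\alpha(z^2)\prod_{k<r}(1+z^{2^{k+1}-1}).$$
They agree through degree $2N-2$. Hence **$f$ is an isomorphism on $h_i$ for $i\le2N-2$.**

### Step 4. The fixed-point count

Let $F$ be the fibre of $f$. Let $m\le N-2$ and $V=m+(m+1)\sigma$. Consider the square
$$\begin{array}{ccc}
\pi_V(H\wedge F)&\longrightarrow&\pi_V(H\wedge Z)\\
\downarrow&&\downarrow\\
\pi_m\Phi(H\wedge F)&\longrightarrow&\pi_m\Phi(H\wedge Z).
\end{array}$$

By Step 3, $(H\wedge F)^e$ is $2m$-connected. So the left map is onto, by isotropy separation.

By (5), $H\wedge Z$ is free on generators of weight at least $0$. Since $V$ has weight $-1$, every element of $\pi_V(H\wedge Z)$ has coefficients in $J$ and is $a$-power torsion. So the right map is zero.

The bottom map is therefore zero. Since $H\mathbb F_2$ is a retract of $\Phi H$, it follows that $\Phi f$ is injective on $h_m$.

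By (5), the Poincaré series of $h_*\Phi Z$ is
$$\gamma(z)\alpha(z)\prod_{k<r}(1+z^{2^k})=\gamma(z)\alpha(z)\,\frac{1-z^N}{1-z}.$$
That of $h_*\Phi T$ is $\gamma(z)\alpha(z)/(1-z)$. These agree below degree $N$. Hence **$\Phi f$ is an isomorphism on $h_m$ for $m\le N-2$.**

Let $C$ be the cofibre of $f$. Both $C^e$ and $\Phi C$ are connective and of finite type. By the Hurewicz theorem they are $(2N-2)$-connected and $(N-2)$-connected, respectively. Thus $\Sigma^{-n\rho}C$ is $0$-connected for $n\le N-2$. Since $T$ has the gap property, for $n\le N-2$ we get
$$\pi_{n\rho-j}Z=0\quad(j=1,2,3),\qquad \pi_{n\rho}Z\to\pi_{n\rho}T\ \text{ is onto}. \tag{6}$$

### Step 5. From $Z$ back to $W$

Put $Z_k=X/v_0\wedge\dots\wedge X/v_{k-1}\wedge X^{\wedge(r-k)}$. Then $Z_0=W$ and $Z_r=Z$, and there are cofibre sequences
$$\Sigma^{(2^k-1)\rho}Z_k\xrightarrow{\ \tilde v_k\ }Z_k\longrightarrow Z_{k+1}.$$

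Suppose (6) holds for $Z_{k+1}$. Then $\tilde v_k$ maps onto $\pi_{n\rho-j}Z_k$ for $n\le N-2$ and $j=1,2,3$. If $k\ge1$, these groups vanish by induction on $n$, since they vanish for $n\le0$ by connectivity. If $k=0$, they vanish by Nakayama's lemma, since $\tilde v_0=2$. The vanishing for $j=1$ then shows that $\pi_{n\rho}Z_k\to\pi_{n\rho}Z_{k+1}$ is onto.

So (6) holds for $Z_k$. By descending induction, **(6) holds for $W$.**

### Step 6. The four properties

Since $X$ is a retract of $W$ and $r$ is arbitrary, $X$ has the gap property. As in Greenlees [G, Lemma 1.2], use the exact sequence
$$\pi_{V+\sigma}X\to\pi_VX\xrightarrow{\mathrm{res}}\pi_{\dim V}X^e\to\pi_{V+\sigma-1}X .$$
Taking $V=n\rho-1$ gives $\pi_{2n-1}X^e=0$, which proves **property 4**. Taking $V=n\rho$ shows that restriction is bijective, so $\underline\pi_{n\rho}X$ is constant.

Suppose $y\in h^{2n}X$ is indecomposable over $\mathcal P$, with $n>0$. Choose $r$ with $N-2\ge n$. The pullback of $y$ along the retraction $W\to X$ is indecomposable, so we may take it to be one of the $y_i$. By (6) for $W$, it is nonzero on some map $S^{n\rho}\to W$. This contradicts (M).

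So $h^*X$ is cyclic, and Step 1 gives $h^*X=\mathcal P$. The unit of $BP$ extends over the even cells of $X^e$. The resulting map is an isomorphism on $h^*$, hence an equivalence. This proves **property 1**, and **property 3** additively.

For the ring structure, let $Y$ be a $\rho$-complex. Each $F(Y_n,X)$ has the gap property, and the maps in this tower are onto on $\pi_{*\rho}$. So $F(Y,X)$ has the gap property, and restriction gives $[Y,X]\cong[Y^e,X^e]$. Take $Y$ to be a smash power of $X$. The product of $BP$ then lifts uniquely to a homotopy commutative and associative product on $X$, for which $\pi_{*\rho}X\cong\pi_{2*}BP$ as rings.

By (S), there is a unital map $X\to H$, and hence a unital map $\Phi X\to H\mathbb F_2$. The maps $\Phi\omega_m\colon(\Sigma^{-1}\mathbb RP^\infty)^{\wedge m}\to\Phi X$ show that $\mathcal A\to h^*\Phi X$ is injective. The number of $n$-cells of $\Phi X$ is
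$$\dim h^{2n}X=\dim\mathcal P^{2n}=\dim\mathcal A^n .$$
So this injection is bijective, which proves **property 2**.

### Step 7. Comparison with Wilson's construction and with $BP\mathbf R$

At stage $n$, Wilson attaches cells along any map $\varphi\colon U\to X_{n-1}$ satisfying these conditions:

- $U$ is a wedge of copies of $S^{n\rho-1}$ and $C_{2+}\wedge S^{2n-1}$;
- $\varphi$ is onto on $\underline\pi_{n\rho-1}$, with kernel contained in $\mathfrak m\cdot\underline\pi_{n\rho-1}U$.

Our map $f_n\colon U_0\to X_{n-1}$ satisfies them. At the fixed level this is its definition. At the underlying level, it is onto because $\pi_{2n-1}X^e=0$. Its kernel there is divisible by $2$ because the Hurewicz map $\pi_{2n}X^e\to h_{2n}X$ is zero.

Any other choice is equivalent to ours, by the usual uniqueness argument for projective covers. Surjectivity gives maps $U_0\to U\to U_0$ over $X_{n-1}$. Their composite is the identity modulo $\mathfrak m$, hence invertible. The complementary summand of $\underline\pi_{n\rho-1}U$ lies in $\ker\varphi_*$, so it equals $\mathfrak m$ times itself. It is therefore zero, since $\underline\pi_{n\rho-1}U$ is $\mathfrak m$-adically separated. Maps out of $U$ are detected on $\underline\pi_{n\rho-1}$, so $U\simeq U_0$ over $X_{n-1}$. By induction, every model of $\mathrm{Even}(S^0)$ is equivalent to $X$.

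Only now do we invoke $BP\mathbf R$. By [HK], it has $\pi_{*\rho-1}=0$, underlying spectrum $BP$, and geometric fixed points $H\mathbb F_2$. Its unit therefore extends to a map $X\to BP\mathbf R$. On underlying spectra and on geometric fixed points, this map preserves the generator of the cohomology, which is $\mathcal P$ and $\mathcal A$ respectively. So it is an equivalence. ∎
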